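\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Keeping Avoider's graph almost acyclic: short proofs]
{Two short proofs that Avoider can keep his graph almost acyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clemens, Ehrenm\"uller, Person and Tran proved that in the $(1:b)$
Avoider--Enforcer game on $K_n$ with $b\ge 200n\ln n$, Avoider can finish
with a forest plus at most one edge. We show that uniformly random play and
one union bound prove this, already for $b\ge 2n\ln n$. Forcan recently
showed by a potential function argument that $b\ge 6n$ suffices. In a second
proof, independent of the first, we replace that argument by one double count
and lower the bound to $b\ge 9n/2$.
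\end{abstract}

\maketitle

\section{Introduction}

In the $(1:b)$ Avoider--Enforcer game on $K_n$, two players alternately claim
free (that is, unclaimed) edges until none is left. Under the \emph{strict}
rules, Avoider claims exactly one edge per move and Enforcer exactly $b$.
Under the \emph{monotone} rules of \cite{HKSS10}, they claim at least one and
at least $b$ edges, respectively. If fewer than $b$ edges are free on
Enforcer's turn, he claims them all. Avoider's graph consists of all $n$
vertices and the edges he has claimed.

\subsection*{Known results}
Improving bounds of Hefetz, Krivelevich, Stojakovi\'c and Szab\'o
\cite{HKSS08} for the planarity, colorability and minor games, Clemens,
Ehrenm\"uller, Person and Tran proved the following two statements.

\begin{known}[\cite{CEPT}]\label{thm:CEPT}
Let $n$ be sufficiently large.
\begin{enumerate}
\item[(i)] If $b\ge 200n\ln n$, then under either set of rules Avoider can
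ensure that his final graph is a forest plus at most one edge.
\item[(ii)] There is a bias $b$ with $200n\ln n\le b\le 201n\ln n$ for which,
under the strict rules, Avoider can ensure that his final graph is a forest.
\end{enumerate}
\end{known}

In their proof Avoider joins two components of smallest total order, and the
number of components of each order is bounded through a quadratic recursion.
The strongest result and simplest proof that we know of are due to Forcan
\cite{Forcan}, who proved (i) for all $n\ge2$ and $b\ge 6n$, answering a
question from \cite{CEPT}. There Avoider joins two components whose orders
have the smallest product, and a potential function involving both the
components and the free edges is shown not to increase from round to round.

\subsection*{What is new}
Throughout, Avoider claims exactly one edge per move, Enforcer claims at least
$b$ edges (or all that remain), and either player may start. A strategy for
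Avoider in this game works under both sets of rules.

\begin{theorem}\label{thm:random}
If $n\ge3$ and $b\ge 2n\ln n$, then Avoider can avoid closing a cycle in every
move that he makes while at least $2n\ln n$ edges are free.
\end{theorem}

\begin{theorem}\label{thm:linear}
If $n\ge2$ and $b\ge 9n/2$, then Avoider can avoid closing a cycle in every
move that he makes while more than $n/2$ edges are free.
\end{theorem}

Before each of Avoider's moves other than his last, more than $b$ edges are
free. So \emph{either theorem by itself implies
Theorem~\ref{thm:CEPT}\textup{(i)}}. Either also gives (ii), once $b$ is
chosen so that many edges are free at his last move
(Section~\ref{sec:last}).

Theorem~\ref{thm:random} is our simplest route to Theorem~\ref{thm:CEPT}, and
its proof differs in kind from the earlier ones. Avoider plays uniformly at
random, and we take a union bound over cycles. Components are never
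considered, and there is no recursion, potential or invariant. The only fact
needed about cycles is that $K_n$ has at most $n^k$ of length $k$. The device
of playing randomly against a fixed strategy is known from Maker--Breaker
games; see Bednarska and \L uczak \cite{BL}.

Theorem~\ref{thm:linear} shows that a linear bias needs hardly more work, and
it improves Forcan's constant from $6$ to $9/2$. Here the strategy is
Forcan's, and our contribution is the shorter analysis.

\section{Random play: proof of Theorem~\ref{thm:random}}

The game is finite and has perfect information. So if Avoider has no strategy
achieving his goal, then Enforcer has a deterministic strategy that always
prevents it. It therefore suffices to fix a strategy for Enforcer, let Avoider
claim a uniformly random free edge in each move, and show that he succeeds
with positive probability.

Put $m=2n\ln n$. If Avoider moves when $f$ edges are free, say that the move
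has \emph{level} $\lfloor f/m\rfloor$. Let $G$ be the graph formed by his
moves of positive level. We want $G$ to be a forest.

More than $m$ edges are claimed from one of his turns to the next, so the
levels strictly decrease. They are at most $\binom n2/m\le n/4$. Whatever has
happened before, a move of level $r\ge1$ picks a given edge with probability
at most $1/(rm)$. Hence, for distinct edges $e_1,\dots,e_k$ and positive
levels $r_1,\dots,r_k$,
\[
 \Pr(\text{Avoider claims $e_i$ at level $r_i$ for every $i$})
 \le\prod_{i=1}^k\frac1{r_im}.
\]
Indeed, the event is impossible if two of the $r_i$ are equal, and otherwise
we multiply conditional probabilities in decreasing order of level. Summing
over $r_1,\dots,r_k$ gives
\[
 \Pr\bigl(e_1,\dots,e_k\in E(G)\bigr)
 \le\Biggl(\,\sum_{1\le r\le n/4}\frac1{rm}\Biggr)^{k}
 \le\Bigl(\frac{\ln n}{m}\Bigr)^{k}=(2n)^{-k}.
\]
There are at most $n^k$ cycles of length $k$, so $G$ contains a cycle with
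probability at most $\sum_{k\ge3}2^{-k}=1/4$. \qed

\section{A double count: proof of Theorem~\ref{thm:linear}}

Let $s(v)$ be the current order of the component of Avoider's graph containing
$v$. Give every edge $uv$ of $K_n$, claimed or not, the \emph{price}
$s(u)s(v)$. Prices never decrease. Call an edge of $K_n$ \emph{internal} if
its ends lie in the same component, and \emph{safe} if it is free and not
internal. Avoider claims a cheapest safe edge, or any free edge if none is
safe.

Let $I$ be the number of internal edges, claimed or not. When Avoider claims a
safe edge, $I$ increases by exactly its price. Also $\sum_v s(v)=n+2I$, so the
total price of all edges of $K_n$ is
\begin{equation}\label{eq:total}
 \sum_{uv\in E(K_n)}s(u)s(v)\le\tfrac12(n+2I)^2 .
\end{equation}

A \emph{round} is a move of Avoider together with Enforcer's reply. We claim
that $I\le n/2$ at the start of every round. This proves the theorem, because
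Avoider then has a safe edge whenever more than $n/2$ edges are free.

At the start of round $1$ we have $I=0$. Suppose that the claim holds for
rounds $1,\dots,t$ and that round $t+1$ takes place. For each $i\le t$, at
least $b-n/2\ge4n$ of the edges claimed in round $i$ were safe at the start of
that round. So in round $i$ Avoider claimed a safe edge, say at price $p_i$.
Each of those edges had price at least $p_i$ at the start of round $i$, and
hence also at the start of round $t$. No edge is claimed in two rounds, so
\eqref{eq:total}, applied at the start of round $t$, gives
\[
 4n\,(p_1+\dots+p_t)\le\tfrac12(2n)^2 .
\]
Thus at the start of round $t+1$ we have $I=p_1+\dots+p_t\le n/2$. \qed

\begin{remark}
The product rule is familiar from Achlioptas processes (see, e.g.,
\cite{RW}). Its use in this game is due to Forcan \cite{Forcan}, as is the
observation that most of Enforcer's edges cost at least as much as Avoider's.
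Forcan tracks the potential $\Phi+n\sum_v s(v)$, where $\Phi$ is the total
price of the safe edges. This requires a formula for the change of $\Phi$
under a merger, in terms of the numbers of free edges between pairs of
components. It also requires separate bounds on $\sum_v s(v)$ before and after
Avoider's move, and a balancing of three increments in each round
\cite[Lemmas 2 and 3]{Forcan}. We let claimed edges keep a price and add up
all prices at a single moment, so that \eqref{eq:total} replaces these steps.
\end{remark}

\section{The last move: Theorem~\ref{thm:CEPT}(ii)}\label{sec:last}

As in \cite{CEPT}, it remains to choose a bias with a suitable remainder. Let
$N=\binom n2$, take an integer $T$ with $1\le T\le N$, and put
$b=\lfloor N/T\rfloor$. Then $N=T(b+1)-j$ for some $1\le j\le T$.

Under the strict rules, let $f\ge1$ be the number of free edges before a move
of Avoider. Modulo $b+1$ we have $f\equiv N$ if Avoider starts, and
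$f\equiv N+1$ if Enforcer starts. So $f+j$ or $f+j-1$ is a positive multiple
of $b+1$. Therefore
\[
 f>b-T\qquad\text{before every move of Avoider, including the last.}
\]
Take $T=\lfloor n/(401\ln n)\rfloor$. Then $b=(200.5+o(1))\,n\ln n$, and
$b-T\ge2n\ln n$ for large $n$. By either Theorem~\ref{thm:random} or
Theorem~\ref{thm:linear}, Avoider can avoid ever closing a cycle. This proves
Theorem~\ref{thm:CEPT}(ii). \qed

\medskip

Taking instead $T=\lfloor n/9\rfloor-1$, for $n\ge18$, gives
$9n/2\le b\le 9n/2+O(1)$ and $b-T>n/2$. By Theorem~\ref{thm:linear}, Avoider
can therefore finish the strict game with a forest for some bias
$b=9n/2+O(1)$.

\end{document}
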